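# The ideal of tame norm relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Euler systems built by pushing forward cycles or Eisenstein classes are governed by a reductive group $G$ acting on an affine variety $X$. We determine which Hecke operators can occur in their tame norm relations, for arbitrary $G$ and $X$. The answer is a formula in terms of stabilizers in Borel subgroups. It holds at almost all places, split or inert, after inverting one integer independent of the place, and it requires neither sphericity nor multiplicity one. We deduce a necessary and sufficient condition for the Hecke polynomial to give a norm relation, and a general form of Loeffler's optimality conjecture. We also compute the ideal for $\mathrm{GL}_n\times \mathrm{GL}_n$, $\mathrm{GSp}_4$, $\mathrm{GSp}_6$, and for unitary and orthogonal cycles of every rank.

## 1. Introduction

### 1.1. The problem

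Let $F/\mathbb Q_p$ be finite, with integers $O$ and residue field $k$ of order $q$. Put $R=\mathbb Z[1/p]$. Fix

- a connected reductive $O$-group $G$;
- an affine $O$-scheme $X$ of finite type with a $G$-action;
- a homomorphism $\nu:G\to C$ to a one-dimensional $O$-torus.

Either $C=\mathbb G_m$ (the *split* case) or $C=U_1$ (the *inert* case). Put $d=|C(k)|$, which is $q-1$ or $q+1$ respectively, and $A=\mathbb Z/d$. Let $K=G(O)$, and let $K_1$ be the kernel of the induced map $\bar\nu:K\to C(k)$.

The spherical Hecke algebra $\mathcal H$ over $R$ acts on $K$-invariant functions on $X(F)$ by $Pf(x)=\sum_{g\in G(F)/K}P(g)f(g^{-1}x)$. Let $\delta$ be the characteristic function of $X(O)$. The **ideal of tame norm relations** is
$$\mathfrak n=\bigl\{P\in\mathcal H:\ P\delta\in \mathrm{Tr}_{K_1}^{K}\,C_c^\infty(X(F),R)^{K_1}\bigr\}.$$

Pushforward from a subgroup $H$ corresponds to $X=G\times^H V$. Here $V=0$ for cycles, and $V$ is a sum of standard representations of $\mathrm{GL}_2$ for Eisenstein classes. If $\nu$ is defined only on $H$, one replaces $G$ by $G\times C$. Integration over $H(F)$ identifies the integral test data of [LSZ2, G2] with $R$-valued Schwartz functions on $G(F)\times^{H(F)}V(F)$. This is an open and closed subset of $X(F)$ containing $X(O)$.

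Globally, suppose $P_v\delta_v=\mathrm{Tr}\,\phi_v$ at each good place $v$. Using $\phi_v$ at the places dividing $m$ and $\delta_v$ at the others gives classes with $\mathrm{norm}(z_{mv})=P_vz_m$ (see [Sh1, CFL]). So $\mathfrak n$ is the set of factors that the construction can produce. There are two basic questions.

- **Existence.** Does the expected Euler factor lie in $\mathfrak n$?
- **Optimality** (Loeffler). Does it generate $\mathfrak n$ modulo $d$?

### 1.2. Previous work

Loeffler, Skinner and Zerbes proved norm relations using zeta integrals and multiplicity one [LSZ1, LSZ2]; see also [HJS, LS]. Cai, Fan and Lai [CFL] proved existence for a large class of spherical varieties of split groups, and for one non-split symmetric pair. Their Eisenstein cases are conditional, their method does not cover $\mathrm{GSp}_4$, and they ask for a systematic non-split theory.

Shah gave a divisibility criterion for existence [Sh1]. He verified it in the non-spherical $\mathrm{GSp}_6$ case by a long computation, and suggested that a conceptual proof should exist [Sh2]. Relations for cycles also appear in [C, B, Z]; see [Sh3] for a difficulty in comparing the Hecke action used in that line of work with the geometric one.

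To our knowledge, optimality was known only in three cases built from $\mathrm{GL}_2$, all due to Groutides: toric periods [G1], $\mathrm{GL}_2\times\mathrm{GL}_2$ [G2], and the Asai case [G3].

### 1.3. The general formula

Let $B=TN$ be a Borel subgroup of a connected reductive subgroup $L\subset G$, all over $O$. Write $\sigma$ for Frobenius and $\Lambda=T(F)/T(O)=X_*(T)^\sigma$. Put
$$\mathrm{Sat}_B(P)=\sum_{b\in B(F)/B(O)}P(b)\,[\bar b]\in A[\Lambda],$$
where $\bar b$ is the image of $b$ in $\Lambda$.

For $L=G$ this is the integral Satake isomorphism reduced modulo $d$. Before reduction, $[\theta]$ corresponds to $q^{-\langle\rho,\theta\rangle}$ times the value of $\theta$ on the unitarily normalized Satake parameter. If $d=q-1$, then $\mathrm{Sat}_B$ identifies $\mathcal H/d$ with the Weyl invariants $A[\Lambda]^W$.

For $x\in X(F)$, let $S_x$ be the image in $T$ of the stabilizer $B_x$, an algebraic group over $F$. Put $\Lambda_x=X_*(S_x)^\sigma$. Let $\chi_x$ be the character $\det(\operatorname{Lie}N/\operatorname{Lie}N_x)$ of $S_x$, and define the ideal
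$$J_x=\bigl([\theta]-q^{-\langle\chi_x,\theta\rangle}:\ \theta\in\Lambda_x\bigr)\subset A[\Lambda].$$
Call $x$ *good* if $N(F)x\cap X(O)=N(O)x$.

A *datum* $\xi=(\lambda,B',T',x)$ consists of:

- an $O$-homomorphism $\lambda:C\to G$ with $\nu\lambda(z)=z^m$ for some $m\ne0$, called the degree;
- a Borel pair $(B',T')$ of $Z_G(\lambda)$ over $O$;
- a point $x\in X(F)$ fixed by $\lambda$.

The datum is good if $x$ is good for $B'$. Forming $J_x$ with respect to $B'$, put
$$\mathfrak a_\xi=\{P\in\mathcal H:\mathrm{Sat}_{B'}(P)\in J_x\},\qquad \mathfrak a=\bigcap_\xi\mathfrak a_\xi .$$

A maximal torus $T$ of $G_{\bar F}$ has only finitely many stabilizers $T_x$ on $X(\bar F)$, as one sees by embedding $X$ in a representation. Let $e_0$ be the least common multiple of the orders of those groups $\nu(T_x)$ that are finite.

**Theorem A.**

1. $e_0\mathfrak a\subset\mathfrak n$.
2. If $\xi$ is a good datum of degree $m$, then $m\mathfrak n\subset\mathfrak a_\xi$.
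3. Suppose $(G,X,C,\nu)$ comes from a number field. There is an integer $e\geq1$ such that $e\mathfrak a\subset\mathfrak n$ and $e\mathfrak n\subset\mathfrak a$ at almost all places. In particular $\mathfrak n[1/e]=\mathfrak a[1/e]$ at those places.
4. Suppose $C=\mathbb G_m$, and let $B$ be a Borel subgroup of $G$. Then $P\in\mathfrak a$ if and only if $\mathrm{Sat}_B(P)$ vanishes in $A[\Lambda/\Lambda_x]$ for every $x\in X(F)$ with $\nu(B_x)$ infinite.

### 1.4. Euler factors

Assume here that $G$ splits over the splitting field of $C$, and fix a Borel pair $(B,T)$ of $G$. Put $f=1$ and $\operatorname{Nm}\theta=\theta$ in the split case. Put $f=2$ and $\operatorname{Nm}\theta=\theta+\sigma\theta$ in the inert case.

Let $\Theta$ be a finite union of conjugacy classes of cocharacters of $G_{\bar F}$. Let $\mathfrak e_\Theta$ be the ideal of those $P$ for which $\mathrm{Sat}_B(P)$ is divisible by $1-[\operatorname{Nm}\theta]$ for each $\theta\in\Theta\cap X_*(T)$.

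For a minuscule class $\mu$, let $P_\mu\in\mathcal H$ be the Hecke polynomial evaluated at $1$. This is the expected Euler factor. Its Satake transform is
$$\prod_{\theta\in\mu\cap X_*(T)}\bigl(1-q^{f\langle\rho,\mu+\theta\rangle}[\operatorname{Nm}\theta]\bigr),$$
with $\mu$ taken dominant in the exponent. Since $q^f\equiv1 \pmod d$, we have $P_\mu\in\mathfrak e_\mu$.

**Theorem B.** Consider the following condition.

> $(\star)$ For every $x\in X(\bar F)$ with $\nu(B_x)$ infinite, some member of $\Theta$ factors through $B_x$.

If $(\star)$ holds, then $e_0\mathfrak e_\Theta\subset\mathfrak n$, in both the split and the inert case.

Conversely, in the global setting, suppose a fixed nonzero integer multiple of $P_\mu$ lies in $\mathfrak n$ at almost all places where $G$ and $C$ split. Then $(\star)$ holds for $\Theta=\mu$.

For spherical varieties the answer reduces to counting weights. Let $X=G\times^HV$, where $H$ is connected reductive and $G,H,C$ are split. Choose split maximal tori $T_H\subset T$. For a subtorus $S\subset T_H$, let $n_S(\cdot)$ count nontrivial $S$-weights with multiplicity, and put
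$$\kappa(S)=\dim B-\dim X+\tfrac12n_S(\mathfrak g)-n_S(\mathfrak h)+n_S(V).$$
Call $S$ *tight* if $\kappa(S)=\dim S$. For a cocharacter $\theta$, write $\kappa(\theta)$ for $\kappa$ of its image.

**Theorem C.** Suppose this $X$ is spherical.

1. $P\in\mathfrak a$ if and only if $\mathrm{Sat}_B(P)$ vanishes in $A[\Lambda/X_*(S)]$ for every tight $S$ with $\nu(S)\neq1$.
2. Suppose $\dim X=\dim B$. Let $\Theta_X$ be the set of conjugates of the primitive cocharacters $\theta$ of $T_H$ with $\kappa(\theta)=1$ and $\langle\nu,\theta\rangle>0$. Then
$$\mathfrak a=\Bigl(q-1,\ \prod_{\theta\in\Theta_X\cap\Lambda}(1-[\theta])\Bigr).$$

Together with Theorem A, part 2 is a general form of Loeffler's conjecture. For a Hodge cocharacter and $c$ Eisenstein classes over $\mathbb Q$, one has $\kappa(\mu)=\dim \mathrm{Sh}_G-2\dim \mathrm{Sh}_H+c$. So $\kappa(\mu)=1$ says exactly that the pushforward has cohomological degree $\dim\mathrm{Sh}_G+1$, as an Euler system requires.

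### 1.5. Examples

Let $H_n$ be the fibre product of $n$ copies of $\mathrm{GL}_2$ over the determinant.

| | $G$ | $H$ | $V$ | $\nu$ |
|---|---|---|---|---|
| (a) | $\mathrm{GL}_n\times\mathrm{GL}_n$ | $\mathrm{GL}_n$ | standard | second determinant |
| (b) | $\mathrm{GSp}_{2n}$, $n\le3$ | $H_n$ | sum of the standard representations of $c\ge1$ distinct factors | similitude |
| (c) | $\mathrm{GSp}_4\times\mathrm{GL}_2$ | $H_2$ | standard, of the first factor | similitude |
| (d) | $U_n\times U_{n+1}$ | $U_n$ | $0$ | determinant of $U_n$ |
| (e) | $\mathrm{SO}_{2n+1}\times U_1$ | $U_n$ | $0$ | projection to $U_1$ |

In (c), $H_2$ maps to $\mathrm{GL}_2$ by its second factor. In (e), $U_n$ maps to $U_1$ by the determinant. Let $\mu(z)$ be $\mathrm{diag}(z,1,\dots,1)$ in $\mathrm{GL}_n$, or $\mathrm{diag}(z,1)$ in every factor of $H_n$.

**Theorem D.**

1. In cases (a) and (b), $\mathfrak n=(q-1,P_\mu)$ for every $F$.
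2. In cases (c), (d) and (e), the same holds at almost all split places, after inverting $2$.
3. At almost all inert places, after inverting $2$, we have
$$\text{in (d):}\quad \mathfrak n=\Bigl(q+1,\ \prod_i(\alpha_i+\alpha_i^{-1}+2)\prod_{i,j}(\alpha_i+\alpha_i^{-1}+\beta_j+\beta_j^{-1})\Bigr),$$
$$\text{in (e):}\quad \mathfrak n=\Bigl(q+1,\ \prod_{i=1}^n q^{1/2}(\alpha_i+\alpha_i^{-1})\Bigr).$$
In (d), $\{\alpha_i^{\pm1}\}$ and $\{\beta_j^{\pm1},1\}$ are the base-change parameters of the even and the odd unitary group. In (e), $\{\alpha_i^{\pm1}\}$ is the Satake parameter of $\mathrm{SO}_{2n+1}$.

Part 1 contains the ideal found in [G2]. It also reproves Shah's $\mathrm{GSp}_6$ relation and shows that it is optimal. Part 3 shows that at inert places the Euler factor is in general not optimal: its repeated factors can be removed. For $n=1$, case (e) is the classical relation $\mathrm{Tr}\,y_\ell=a_\ell y_1$ for Heegner points.

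All these results concern norm relations. We make no claim about non-vanishing of the global classes.

### 1.6. Method

Being a trace is a congruence condition at points fixed by tori. At such a point the Hecke action localizes to the centralizer of the torus. This is a version modulo $d$ of the Brauer homomorphism of Treumann and Venkatesh [TV]; Zhao [Z] uses a related count for minuscule cocharacters. We then compute annihilators on the fixed locus by integrating over $N$-orbits. That step draws on the localization principle of [BZ] and on the use of Borel orbits in [Sa].

## 2. Traces

Versions of the following criterion appear in [Sh1, CFL].

**Lemma 1.** A function $h\in C_c^\infty(X(F),R)^K$ is a trace from $K_1$ if and only if $|\bar\nu(K_x)|$ divides $h(x)$ for all $x$. The set $\mathfrak n$ is an ideal containing $d$.

*Proof.* The group $\Delta=K/K_1$ acts on the locally profinite space $K_1\backslash X(F)$. The stabilizer of $z=K_1x$ is $\Delta_z\cong\bar\nu(K_x)$. This gives necessity.

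Conversely, each $z$ has a compact open $\Delta_z$-stable neighbourhood $U$ on which $h$ is constant and whose translates by $\Delta/\Delta_z$ are disjoint. Cover the support of $h$ by finitely many sets $\Delta U_i$, and remove from each $U_i$ the earlier $\Delta U_j$. Then $h$ is the trace of $\sum_i h(z_i)|\Delta_{z_i}|^{-1}1_{U_i}$.

Finally, let $h$ be a trace, and group the sum defining $Ph(x)$ into $K_x$-orbits. Put $K'=K_x\cap gKg^{-1}$. The orbit of $gK$ has size divisible by $[\bar\nu(K_x):\bar\nu(K')]$, and $h(g^{-1}x)$ is divisible by $|\bar\nu(K')|$. So $Ph$ is a trace. ∎

## 3. Localization

Let $F'$ be the maximal unramified extension of $F$, with integers $O'$. Put $\mathrm{Gr}=G(F')/G(O')$. By Lang's theorem, $\mathrm{Gr}^\sigma=G(F)/K$. By the Cartan decomposition, each $P\in\mathcal H$ extends to a left $G(O')$-invariant function on $\mathrm{Gr}$.

Let $\lambda:C\to G$ be an $O$-homomorphism and $L=Z_G(\lambda)$. Identify $C_{O'}$ with $\mathbb G_m$, and let $\Gamma\subset C(O')$ be the group of roots of unity of order prime to $p$. Frobenius acts on $\Gamma$ by $z\mapsto z^{\pm q}$, with exactly $d$ fixed points.

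**Lemma 2.** Let $\Phi:\mathrm{Gr}\to R$ be $\lambda(\Gamma)$-invariant, with finite support on $G(F)/K$. Then
$$\sum_{G(F)/K}\Phi\equiv\sum_{L(F)/L(O)}\Phi\pmod d .$$

*Proof.* We first show that a point $gG(O')$ with infinite stabilizer in $\Gamma$ lies in $L(F')/L(O')$. By the Iwasawa decomposition we may take $g=lu$, where $l\in L(F')$ and $u$ lies in the unipotent group contracted by $\lambda$. Then
$$c(z)=g^{-1}\lambda(z)g\lambda(z)^{-1}=u^{-1}\lambda(z)u\lambda(z)^{-1}$$
is polynomial in $z$, with $c(0)=u^{-1}$. It is integral at infinitely many $z\in\Gamma$, and these have distinct reductions. Lagrange interpolation shows that its coefficients are integral. Hence $u\in G(O')$, as claimed.

Now take a $\sigma$-fixed point outside $L(F')/L(O')$. Its stabilizer is the $n$-torsion subgroup $\Gamma[n]$ for some $n$. Its orbit is $\sigma$-equivariantly isomorphic to $\Gamma/\Gamma[n]$, and hence to $\Gamma$ by $z\mapsto z^n$. So the orbit contains exactly $d$ points of $G(F)/K$, and $\Phi$ is constant on it. ∎

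Taking $\Phi(g)=P(g)1_{X(O')}(g^{-1}x)$ gives
$$P\delta(x)\equiv\sum_{l\in L(F)/L(O)}P(l)\,\delta(l^{-1}x)\pmod d\qquad (x\in X^\lambda(F)).\tag{1}$$

Next we express $\mathrm{Sat}_{B'}$ through the Satake transform of $G$. Let $(B',T')$ be a Borel pair of $L$, with lattice $\Lambda'$. Let $M$ be the centralizer in $G$ of the maximal split subtorus of $T'$. Choose a parabolic $Q\supset B'$ with Levi $M$; a generic $B'$-dominant element of $\Lambda'$ defines one. Choose a Borel pair $(B,T)$ of $G$ with $B\subset Q$ and $T\subset M$.

Put $\Lambda_M=\operatorname{Hom}(X^*(M_{F'}),\mathbb Z)$. There are natural maps $\iota:\Lambda\to\Lambda_M$ and $\iota':\Lambda'\to\Lambda_M$. The map $\iota'$ is injective, because $\Lambda'$ consists of central cocharacters of $M$.

**Lemma 3.** We have $\iota'\,\mathrm{Sat}_{B'}(P)=\iota\,\mathrm{Sat}_B(P)$ in $A[\Lambda_M]$. In particular $\mathrm{Sat}_{B'}$ is a ring homomorphism on $\mathcal H$, and each $\mathfrak a_\xi$ is an ideal.

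*Proof.* Valuations of characters define a map $\mathrm{Gr}=Q(F')/Q(O')\to\Lambda_M$. It is invariant under $\lambda(\Gamma)\subset M(O')$. Apply Lemma 2 to $P$ times the characteristic function of each fibre. ∎

We also need a fact about stabilizers. It holds over any field $F$ of characteristic zero.

**Lemma 4.** Let $S\subset T$ be a subtorus. If $S$ fixes $x$, then $B_x$ and $Z_B(S)_x$ have the same image in $T$. If $S\subset S_x$, then $S$ fixes a point of $N(F)x$.

*Proof.* By Mostow's theorem, $B_x=N_x\rtimes D$, where $D$ may be chosen to contain any given torus of $B_x$. Moreover $D$ is $N(F)$-conjugate into $T$, hence onto $S_x$. In particular $D$ is commutative. Both claims follow. ∎

## 4. Annihilators

In this section $A$ may be $\mathbb Z/m$ for any $m$ prime to $p$. Let $B=TN$ be a Borel subgroup of $L$, and let $Y\subset X_F$ be a closed $L$-stable subvariety.

For $y\in Y(F)$, the orbit $Ny$ is Zariski closed by the Kostant–Rosenlicht theorem. Its set of $F$-points is $N(F)y$, since $N_y$ is unipotent. Give $N(F)y$ the invariant measure for which $N(O)y$ has volume $1$. Compact open subsets have volume in $R$, so integration defines an $N(F)$-invariant functional
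$$I_y:C_c^\infty(Y(F),A)\to A .$$
For $b\in B_y(F)$ we have $I_y(bh)=|\chi_y(b)|\,I_y(h)$. The image of $B_y(F)$ in $\Lambda$ is $\Lambda_y$.

**Lemma 5.** If $h\in C_c^\infty(Y(F),A)$ is $L(O)$-invariant and $I_y(h)=0$ for all $y$, then $h=0$.

*Proof.* Exhaust $N(F)$ by compact open subgroups $N_1\subset N_2\subset\cdots$. They are pro-$p$, so the averaging operators $\mathrm{av}_j$ over $N_j$ are defined over $A$. We first show that $\mathrm{av}_jh=0$ for large $j$. This does not use $L(O)$-invariance, and we prove it by noetherian induction on closed $N$-stable subvarieties $Y$.

By Rosenlicht's theorem there are a nonempty $N$-stable open set $U\subset Y$ and a morphism $\pi:U\to Z$ whose geometric fibres are the $N$-orbits. By induction, some $\mathrm{av}_jh$ vanishes outside $U$. Averaging preserves all the $I_y$, so we may assume that $h$ is supported in $U(F)$.

The compact sets $\pi(\operatorname{supp}\mathrm{av}_jh)$ decrease with $j$. For fixed $y\in U(F)$, the compact set $\operatorname{supp}h\cap N(F)y$ lies in $N_jy$ for large $j$. Since $I_y(h)=0$, the function $\mathrm{av}_jh$ then vanishes on the whole fibre $N(F)y$. So these compact sets have empty intersection, and one of them is empty.

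Now let $\mathrm{Iw}\subset L(O)$ be the Iwahori subgroup attached to $B$. Choose a dominant $t\in T(F)$ with $t^{-1}N(O)t\supset N_j$. Then
$$[\mathrm{Iw}\,t\,\mathrm{Iw}]\,h=t\sum_{n\in t^{-1}N(O)t/N(O)}nh=0 .$$
By the Iwahori–Matsumoto relations, $[\mathrm{Iw}\,t\,\mathrm{Iw}]$ is invertible over $R$. Hence $h=0$. ∎

**Proposition 6.** Let $P$ be a spherical Hecke operator for $L$, and put $h=\delta|_{Y(F)}$.

1. If $\mathrm{Sat}_B(P)\in J_y$ for all $y\in Y(F)$, then $Ph=0$ over $A$.
2. If $Ph=0$ over $A$ and $y\in Y(F)$ is good, then $\mathrm{Sat}_B(P)\in J_y$.

*Proof.* Define a function on $\Lambda$ by $r_y(t)=I_y(t^{-1}h)$. The ring $A[\Lambda]$ acts on such functions by convolution, and $J_y*r_y=0$. The Iwasawa decomposition gives
$$I_y(t^{-1}Ph)=(\mathrm{Sat}_B(P)*r_y)(t).$$
Part 1 now follows from Lemma 5.

For part 2 we bound the support of $r_y$. A geometric character $\chi$ of $T/S_y$ defines an eigenfunction $by\mapsto\chi(b)$ on the orbit $By$. Its ideal of denominators on the affine closure $\overline{By}$ is nonzero and $B$-stable, so it contains an eigenvector. Thus $\chi$ is a ratio of two characters whose eigenfunctions are regular on $\overline{By}$.

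Choose a $\mathbb Q$-basis $\chi_1,\dots,\chi_s$ of $X^*(T/S_y)_{\mathbb Q}$ consisting of such regular characters. Regular functions are bounded on $X(O)$. If $r_y(t)\ne0$, then $tny\in X(O)$ for some $n\in N(F)$. So every $\langle\chi_i,t\rangle$ is bounded below on the support of $r_y$.

The sublattice $\Lambda_y$ is saturated. Write $\Lambda=\Lambda_y\oplus\Lambda^\flat$, so that $A[\Lambda]=J_y\oplus A[\Lambda^\flat]$. Let $P^\flat$ be the second component of $\mathrm{Sat}_B(P)$, and put $r=r_y|_{\Lambda^\flat}$. Then $P^\flat*r=0$. Since $y$ is good, $r(0)=1$.

The $\chi_i$ embed $\Lambda^\flat$ in $\mathbb Z^s$, and the support of $r$ is well ordered for the lexicographic order. Comparing lowest terms modulo a prime $\ell\mid m$ gives $P^\flat\equiv0 \pmod\ell$. Divide by $\ell$ and repeat with $m/\ell$. This gives $P^\flat=0$. ∎

## 5. Proof of Theorem A

**Part 1.** Let $P\in\mathfrak a$ and $x\in X(F)$. By Lemma 1 we must show that $|\bar\nu(K_x)|$ divides $e_0P\delta(x)$.

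The group $\bar\nu(K_x)$ is cyclic of order prime to $p$. It is therefore generated by $\bar\nu(s)$ for some $s\in K_x$ of finite order prime to $p$.

We claim that $s$ lies in a maximal $O$-torus $T_1$. Its reduction is semisimple, so it lies in a maximal $k$-torus. Lift that torus to $O$, and lift the reduction of $s$ inside it to an element of the same order. By Schur–Zassenhaus, this element is conjugate to $s$ under the pro-$p$ group $\ker(K\to G(k))$. This proves the claim.

If $\nu((T_1)_x)$ is finite, then the order of $\bar\nu(s)$ divides $e_0$, and we are done.

Otherwise the $F$-torus $(T_1)_x^\circ$ surjects onto $C_F$. A surjection of tori splits up to isogeny, so there is $\lambda:C_F\to(T_1)_x^\circ$ with $\nu\lambda\neq1$. As a map of unramified tori $C_F\to (T_1)_F$, it extends over $O$. Choose a Borel pair $(B',T')$ of $Z_G(\lambda)$. Since $P\in\mathfrak a$, we have $\mathrm{Sat}_{B'}(P)\in J_y$ for every $y\in X^\lambda(F)$. Proposition 6(1) and (1) give $P\delta(x)\equiv0\pmod d$.

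**Part 2.** Let $P\in\mathfrak n$. For every $y\in X^\lambda(F)$, the group $\bar\nu(K_y)$ contains the $m$-th powers in $C(k)$. By Lemma 1, $mP\delta\equiv0\pmod d$ on $X^\lambda(F)$. Apply (1) and Proposition 6(2).

**Part 3.** Let $E$ be the number field. We need to know that there are enough good points.

**Lemma 7.** Fix a finite set $\Sigma$ of geometric conjugacy classes of homomorphisms $C\to G$. At almost all places the following holds. For every datum $(\lambda,B',T',x)$ with $\lambda$ in $\Sigma$, there is a good datum $(\lambda,B',T',x')$ with $J_{x'}=J_x$.

*Proof.* We may assume that $\Sigma$ is Galois stable. The quadruples $(\lambda,B',T',x)$ with $\lambda$ in $\Sigma$ form an $E$-variety $\mathcal Y$. Geometrically, the triples $(\lambda,B',T')$ form finitely many $G$-orbits, and the stabilizer of a triple is $T'$. So along a geometric connected component of $\mathcal Y$, the tori $T'$ are canonically identified.

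By noetherian induction, partition $\mathcal Y$ into finitely many smooth locally closed $E$-subvarieties $\mathcal Z$ with two properties.

- The pair $(S_x,\chi_x)$ is constant on each geometric component of $\mathcal Z$.
- The orbit map of the unipotent radical $N'$ through $x$ factors through a closed subscheme $\mathcal O\subset X\times\mathcal Z$, and it has a section $\mathcal O\to N'$.

The first holds generically because subgroups of a torus and their characters are rigid. The second holds at a generic point, because the orbit is closed and a unipotent torsor over an affine variety in characteristic zero is trivial. It therefore holds on a dense open set.

Spread all of this out over the integers of $E$ away from finitely many places. The section shows that every $O$-point of $\mathcal Z$ is good, since
$$N'(F)x\cap X(O)\subset\mathcal O(O)=N'(O)x.$$
By the Lang–Weil estimate and Hensel's lemma, at almost all places every geometrically connected component of $\mathcal Z_F$ defined over $F$ has an $O$-point.

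A given datum is an $F$-point of some $\mathcal Z$. Choose an $O$-point in the same component. The two triples are defined over $O$ and are geometrically conjugate. They are conjugate over $O'$, since maximal tori are conjugate there and Weyl elements lift. Their transporter is thus a $T'$-torsor over $O$, which is trivial by Lang's theorem. After conjugating by $K$, the triples agree, and so do the pairs $(S_x,\chi_x)$. ∎

The ideal $\mathfrak a_\xi$ depends only on $(B',T',x)$. Identify $X_*(T')$ with a fixed cocharacter lattice by geometric conjugation. As the place and the datum vary, there are only finitely many possibilities for the Frobenius actions on $X_*(T')$ and $X_*(C)$, the sublattice $X_*(T'_x)$, and the roots of $Z_G(\lambda)$. These invariants determine which $\lambda$ complete $(B',T',x)$ to a datum.

Choose one such $\lambda$ for each possibility. We obtain a finite set $\Sigma$, independent of the place, such that the data with $\lambda$ in $\Sigma$ already define $\mathfrak a$. Let $e$ be a positive common multiple of $e_0$ and their degrees. Parts 1 and 2 and Lemma 7 prove part 3.

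**Part 4.** Here $\lambda$ is a cocharacter, so $L=Z_G(\lambda)$ is a Levi subgroup. Every datum is $K$-conjugate to one with $T'=T$ and $B'=B\cap L$. Lemma 3, with $M=T$ and $Q=B$, gives $\mathrm{Sat}_{B'}=\mathrm{Sat}_B$. By Lemma 4, $\Lambda_x$ is the same for $B'$ and for $B$. Since $q=1$ in $A$, we have $A[\Lambda]/J_x=A[\Lambda/\Lambda_x]$.

Conversely, if $\nu(B_x)$ is infinite, some $\lambda\in\Lambda_x$ has $\nu\lambda\ne1$. By Lemma 4, it fixes a point of $N(F)x$. This gives a datum with the same $\Lambda_x$. ∎

## 6. Proof of Theorem B

Assume $(\star)$. By Theorem A(1) it suffices to show that $\mathfrak e_\Theta\subset\mathfrak a$. In the split case this is immediate from Theorem A(4).

In the inert case, let $P\in\mathfrak e_\Theta$ and let $(\lambda,B',T',x)$ be a datum. Over the unramified quadratic extension, $\lambda$ is a cocharacter, so $B'=\tilde B\cap Z_G(\lambda)$ for a Borel subgroup $\tilde B$ of $G$. Since $G$ splits over that extension, so does $T'$.

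Apply $(\star)$ and Lemma 4 to $\tilde B$. We find that $X_*(S_x)$ contains some $\theta\in\Theta$. Then $\operatorname{Nm}\theta\in\Lambda_x$, and $\langle\chi_x,\operatorname{Nm}\theta\rangle=2\langle\chi_x,\theta\rangle$ is even. As $q^2=1$ in $A$, we get $1-[\operatorname{Nm}\theta]\in J_x$.

Now use Lemma 3, noting that $\mathfrak e_\Theta$ does not depend on the choice of $(B,T)$. The cocharacter $\theta$ is $M(\bar F)$-conjugate to some $\theta_0\in\Theta\cap X_*(T)$, so $\iota'(\operatorname{Nm}\theta)=\iota(\operatorname{Nm}\theta_0)$. Hence $1-[\operatorname{Nm}\theta]$ divides $\mathrm{Sat}_{B'}(P)$ in $A[\Lambda_M]$. This ring is free over $A[\Lambda']$ with a basis containing $1$, so the divisibility holds in $A[\Lambda']$. Thus $P\in\mathfrak a_\xi$.

For the converse, constructibility allows us to check $(\star)$ on points $x\in X(\bar E)$. Suppose $\nu(B_x)$ is infinite. Choose a finite extension of $E$ over which $x,B,T$ are defined and $T,C$ split. At almost all places that split completely in it, Theorem A shows that a fixed nonzero multiple of $\prod_{\theta\in W\mu}(1-[\theta])$ vanishes modulo $q-1$ in $\mathbb Z[\Lambda/\Lambda_x]$. There are infinitely many such places, so the product is zero. This ring is a domain, so some $\theta\in W\mu$ lies in $\Lambda_x$. By Lemma 4, a conjugate of $\theta$ factors through $B_x$. ∎

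We record a division rule for split $G$ and $C$. Suppose the elements of $\Theta\cap\Lambda$ are primitive and pairwise non-proportional. Then each $1-[\theta]$ is a non-zero-divisor modulo each of the others. So an element divisible by each is divisible by their product, and the quotient is $W$-invariant if the element is. Thus
$$\mathfrak e_\Theta=\Bigl(q-1,\ \prod_{\theta\in\Theta\cap\Lambda}(1-[\theta])\Bigr).\tag{2}$$

## 7. Proof of Theorem C

We use three facts about a smooth irreducible variety $Y$ with an action of a connected reductive group, over an algebraically closed field of characteristic zero; see [Kn, §2] and [Ti]. The *rank* of a $B$-variety is the rank of the group of weights of its rational $B$-eigenfunctions.

- Every $B$-orbit in $Y$ has rank at most the rank of $Y$.
- (Local structure theorem.) There are a parabolic $MU\supset B$ and an $MU$-stable open subset $U\times Z$ of $Y$ such that $[M,M]$ acts trivially on $Z$.
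- If $Y$ is spherical, it has finitely many $B$-orbits.

**Lemma 8.** Let $S$ be a central torus acting trivially on $Y$. If $S_x^\circ=S$ for one point $x$, then $B_y^\circ=S$ for generic $y$.

*Proof.* The orbit $Bx$ has rank $\dim T/S$, so $Y$ has at least this rank. For generic $y$, the weights of $Y$ are trivial on $S_y$. Hence $S_y^\circ=S$. In the local structure theorem, the coroots of $M$ lie in $S_y$. Since $S$ is central, $M$ is a torus. So $N$ acts freely on an open set. ∎

For $S\subset T_H$, put $L=Z_G(S)$ and $B_L=B\cap L$. The component of $X^S$ through the base point is $Y_S=L\times^{Z_H(S)}V^S$. Counting weights gives
$$\kappa(S)=\dim B_L-\dim Y_S .$$

In each $B$-orbit, the $S$-fixed locus is a finite union of $B_L$-orbits, because taking $S$-invariants of tangent spaces is exact. So $B_L$ has an open orbit on $Y_S$. Its stabilizers contain $S$ and have dimension $\kappa(S)$. Therefore
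$$\kappa(S)\ge\dim S.\tag{3}$$

**Part 1.** If $S$ is tight, then an $F$-point $y$ of this open orbit has $S_y^\circ=S$, by Lemma 4. Such points exist because $Y_S$ is smooth and has an $F$-point.

Conversely, let $S=S_x^\circ$ for some $x$. By Lemma 4 we may assume that $S$ fixes $x$. Apply Lemma 8 to the action of $Z_G(S)$ on the component of $X^S$ through $x$. Its generic Borel stabilizer has dimension $\dim S$. Move $x$ into the fibre $V$ and conjugate $S$ into $T_H$. This shows that $S$ is $G$-conjugate, hence $W$-conjugate, to a tight torus. Part 1 follows from Theorem A(4) and the $W$-invariance of $\mathrm{Sat}_B(P)$.

**Part 2.** We show that every tight torus $S$ is generated by one-dimensional tight tori. Suppose $\dim S\ge2$. For a subtorus $S'\subset S$ of codimension one, put $m(S')=\kappa(S)-\kappa(S')$.

Every nontrivial character of $S$ is trivial on exactly one such $S'$. Also $\kappa(1)=\dim B-\dim X=0$. Hence
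$$\sum_{S'}m(S')=\kappa(S)-\kappa(1)=\dim S .$$
By (3), each integer $m(S')$ is at most $1$, with equality exactly when $S'$ is tight. So at least two of the $S'$ are tight, and they generate $S$. The assertion follows by induction.

Thus a tight $S$ with $\nu(S)\neq1$ contains the image of a member of $\Theta_X$. The set $\Theta_X\cap\Lambda$ is finite, since there are finitely many $B$-orbits. Part 1 gives $\mathfrak a=\mathfrak e_{\Theta_X}$, and (2) finishes the proof. ∎

## 8. Proof of Theorem D

Over $\bar F$, the groups $T_x$ and $B_x$ are conjugate to intersections of a stabilizer $H_v$, $v\in V$, with a maximal torus or a Borel subgroup of $G$.

### Step 1: $e_0=1$ in (a)–(d), and $e_0\mid2$ in (e)

In (a) and (d), the group $T\cap H_v$ is open in an affine-linear space of matrices, so it is connected.

In (b) and (c), let $s\in T\cap H_v$ have $\nu(s)\ne1$. Define a cocharacter with weight $0$ on the $1$-eigenspace of $s$, weight $2$ on the $\nu(s)$-eigenspace, and weight $1$ on the other eigenspaces. It lies in $H_v$ and has similitude $z^2$. It commutes with $T$, so it lies in $T$. Hence $\nu(T\cap H_v)$ is infinite.

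In (e), let $s\in T\cap H$ have $\det s\neq\pm1$. Then some $\zeta\ne\pm1$ and its inverse have different multiplicities as eigenvalues of $s\in \mathrm{GL}_n$. Use the cocharacter with weight $\pm1$ on the $\zeta^{\pm1}$-eigenspaces and weight $0$ elsewhere.

### Step 2: condition $(\star)$ holds for $\mu$

The varieties (a), (c), (d) and (e) are standard spherical varieties with $\dim X=\dim B$. By §7 it suffices to check that $\Theta_X$ is the class of $\mu$.

In (a) and (d), $\kappa(\theta)$ is the number of nonzero coordinates of $\theta\in\mathbb Z^n$, and the claim is clear.

In (c), write $\theta=(a,t-a;\,b,t-b)$ with $t>0$. Then
$$\kappa(\theta)=1_{a\ne b}+1_{a+b\neq t}+1_{a\ne0}+1_{a\ne t}-1_{2a\ne t}.$$
This equals $1$ exactly when $a,b\in\{0,t\}$.

In (e), let $r_a$ and $s_a$ be the multiplicities of $a$ and $-a$ among the coordinates of $\theta$. Then
$$\kappa(\theta)=\tfrac12\sum_{a>0}\bigl((r_a-s_a)^2+r_a+s_a\bigr).$$
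The primitive solutions of $\kappa=1$ are $\pm e_i$ and $e_i-e_j$. Only the $e_i$ have $\langle\nu,\theta\rangle>0$.

Case (b) needs the following fact.

*For $1\le j\le3$, every complete isotropic flag in a sum of $j$ symplectic planes is fixed by a nontrivial torus of $\mathrm{SL}_2^j$.*

By Lemma 8 with $S=1$, it suffices to show that a generic flag has infinite stabilizer. For $j\le2$ this holds because $3j>j^2$. For $j=3$, a generic isotropic plane $F_2$ projects isomorphically to each summand. The space then becomes $F_2\otimes\bar F^3$, with a diagonal quadratic form on $\bar F^3$, and the plane becomes $F_2\otimes u$ for the isotropic vector $u=(1,1,1)$. The group $\mathrm{SL}(F_2)\subset\mathrm{SL}_2^3$ acts on $F_2$ and on $F_2^\perp/F_2=F_2\otimes(u^\perp/u)$ by its standard representation. The rest of the flag amounts to a line in each, and some torus fixes both lines. This proves the fact.

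Now let $S$ be a maximal torus of the stabilizer in $H_v$ of a flag, with $\nu(S)\ne1$. Suppose some weight $\chi$ of $S$ on the symplectic space has $\chi^2=\nu$. Its weight space is a sum of $j$ of the planes, and $v$ has no component in them. The flag induces a complete isotropic flag there. The fact above then gives a torus that commutes with $S$, fixes $v$ and the flag, and is not contained in $S$. This contradicts maximality.

So the weights form pairs $\{\chi,\nu\chi^{-1}\}$ of distinct characters. Assign $0$ to one member of each pair and $1$ to the other, giving $0$ to the trivial character. This defines a conjugate of $\mu$ in $H_v$ that commutes with $S$ and preserves the flag. So $(\star)$ holds.

By Theorem B, $e_0\mathfrak e_\mu\subset\mathfrak n$ in all five cases.

### Step 3: optimality at split places

By (2), $\mathfrak e_\mu=(q-1,P_\mu)$. By Theorem A(2) and $W$-invariance, it suffices to find a good datum with $\lambda=\mu$ and $\Lambda_x=\mathbb Z\mu$. In (c), (d) and (e), one exists at almost all split places, by §7 and Lemma 7. In (a) and (b) we give one for every $F$.

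In (a), $X=\mathrm{GL}_n\times\mathbb A^n$ with $(g_1,g_2)(g,v)=(g_1gg_2^{-1},g_2v)$. Take $B'$ upper triangular in the first factor and lower triangular in the second. Take $x=(1,(0,1,\dots,1))$. Its stabilizer is $\mu(\mathbb G_m)$. It is good, because an integral product of an upper and a lower unipotent matrix has integral factors.

In (b), let $\epsilon_1,\dots,\epsilon_n$ be a basis of the weight-zero Lagrangian of $\mu$, with $\epsilon_i$ in the $i$-th plane. Take $x=[1,\epsilon_1+\dots+\epsilon_c]$, and take $B'$ to preserve the line through $w=\sum_{i\le n}\epsilon_i$. The stabilizer is again $\mu(\mathbb G_m)$.

To see that this point is good, let $u\in N'(F)$ with $ux\in X(O)$. Then the lines through the $u\epsilon_i$ split the lattice $\bigoplus O\epsilon_i$. So $u=k_0t$ on this Lagrangian, with $k_0\in\mathrm{GL}_n(O)$ and $t$ diagonal. From $uw=w$ we see that $t$ is integral. From $\det u=1$ we see that its entries are units. Hence $u\in N'(O)$.

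### Step 4: inert places

*Case (d).* Let $x_i,y_j\in A[\Lambda]$ be the standard coordinates for the even and the odd group. Modulo $q+1$ we have $x_i=-\alpha_i$ and $y_j=\beta_j$. Put $u_i=x_i+x_i^{-1}$ and $w_j=y_j+y_j^{-1}$. Then $\mathcal H/d$ is the ring of polynomials symmetric in the $u_i$ and in the $w_j$. Up to sign, the proposed generator is
$$\prod_i(u_i-2)\prod_{i,j}(u_i-w_j).$$
The elements $[\operatorname{Nm}\theta]$ are $x_i^{\pm1}$ and $x_i^{\pm1}y_j^{\pm1}$. So this product lies in $\mathfrak e_\mu$, and hence in $\mathfrak n$.

For the reverse inclusion, let $P\in\mathfrak n$. We apply Lemma 7 and Theorem A(2) to two data, written in an orthonormal basis.

- Take $\lambda=\mathrm{diag}(z,1,\dots,1)$ and $x$ generic. Since $\kappa(\mu)=1$, we have $S_x^\circ=\lambda(C)$ and $\Lambda_x=0$. In Lemma 3, $M$ has one factor $U_2$, inside the even group, and $\iota$ sets one $x_i$ equal to $1$. So $P$ vanishes on $u_i=2$.
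- If $n\geq 2$, take $\lambda=\mathrm{diag}(z,z,1,\dots,1)$. Then $M$ is a torus, and $X^\lambda$ is the product of $U_2$ with the variety for $n-2$. Take $x=(1,\text{generic})$, using the same Borel subgroup in both copies of $U_2$. Then $J_x=(1-x_iy_j^{\pm1})$ for some $i,j$. So $2P$ vanishes on $u_i=w_j$.

By symmetry, $2P$ is divisible modulo $d$ by all the linear forms $u_i-2$ and $u_i-w_j$. Each is a non-zero-divisor modulo each of the others. So $2P$ is divisible by their product, with symmetric quotient.

*Case (e).* Here $\mathcal H$ is the ring of symmetric polynomials in $a_i=q^{1/2}(\alpha_i+\alpha_i^{-1})$. Modulo $q+1$ we have $a_i=\pm(x_i-x_i^{-1})$, and the elements $[\operatorname{Nm}\theta]$ are $x_i^{\pm2}$. So $\prod_i a_i\in\mathfrak e_\mu$.

For the reverse inclusion, take $\lambda=\mathrm{diag}(z,1,\dots,1)$ and $x$ generic in the component of $X^\lambda$ through the base point. Then $\Lambda_x=0$ and $M=\mathbb G_m^{n-1}\times \mathrm{SO}_3\times U_1$, so $\iota$ sets $x_n=1$. By Lemma 7 and Theorem A(2), every $P\in\mathfrak n$ vanishes modulo $d$ on $a_n=0$. By symmetry it is divisible by $\prod_i a_i$ modulo $d$. This proves Theorem D. ∎

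**Remark (arbitrary test vectors).** Suppose $X$ has a good point $x$ for a Borel subgroup of $G$, with $S_x$ finite. In case (a), the point $(1,(1,\dots,1))$ is one. Proposition 6(2), applied modulo each prime $\ell\ne p$, shows that if $P\in\mathcal H\otimes\mathbb Q$ and $P\delta$ is $R$-valued, then $P\in\mathcal H$.

Hence, whenever $\delta$ generates the rational spherical module, every integral test vector of level $K_1$ has trace $P\delta$ with $P\in\mathfrak n$. For $\mathrm{GL}_2\times\mathrm{GL}_2$ this cyclicity is proved in [G2]. We therefore recover its local optimality theorem for all Schwartz functions, without inverting the central operator $1-\mathcal S_p$ used there.
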